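\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14.5cm]{geometry}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ICR}{ICR}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HB}{\mathcal{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\title{The integer Carath\'eodory rank of simplicial cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
A pointed rational cone of dimension $n$ has the integral Carath\'eodory property if each of its integer vectors is a non-negative integral combination of at most $n$ Hilbert basis elements. It has been asked whether all simplicial cones have this property. We show that they do not, by an explicit example in dimension $27$. We then determine, up to constant factors, how far the property can fail: for simplicial cones of dimension $n$ and multiplicity at most $\Delta$, the largest excess of the integer Carath\'eodory rank over $n$ is of order $\min\{n,\log\Delta\}$. The previous upper bound in terms of $\Delta$ was linear. Finally, we prove the property for all simplicial cones of multiplicity at most ten, which was known up to five.

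\section{Introduction}

Let $C\subseteq\R^n$ be a full-dimensional pointed rational cone. The monoid $C\cap\Z^n$ has a unique minimal generating set, the \emph{Hilbert basis} $\HB(C)$. The \emph{integer Carath\'eodory rank} $\ICR(C)$ is the least $k$ for which $k$ elements of $\HB(C)$ always suffice to write a given vector of $C\cap\Z^n$ as a non-negative integral combination. We have $\ICR(C)\ge n$, and $C$ has the \emph{integral Carath\'eodory property} (ICP) if equality holds. The basic general results are due to Seb\H{o}.

\begin{known}[{\cite[Theorems 2.1 and 2.2]{Sebo}}]\label{sebo}
If $n\le3$, then $\ICR(C)=n$. If $n\ge2$, then $\ICR(C)\le 2n-2$.
\end{known}

The (ICP) fails for a non-simplicial cone of dimension six \cite{BG,BGHMW}. For a simplicial cone $\pos\{r^1,\dots,r^n\}$ with $r^1,\dots,r^n\in\Z^n$, a natural parameter is the \emph{multiplicity} $|\det(r^1,\dots,r^n)|$. Kuhlmann obtained the following bounds in terms of it.

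\begin{known}[{\cite[Theorems 1.1 and 1.2]{Kuh}}]\label{kuh}
Let $C\subseteq\R^n$ be a simplicial cone of multiplicity $\Delta$. If $\Delta\le5$, then $\ICR(C)=n$. If $6\le\Delta\le n$, then $\ICR(C)\le n+\Delta-3$.
\end{known}

Whether any restriction on $\Delta$ is needed for the (ICP) was left open in \cite{AHHKO,Kuh}, and the question is repeated in \cite{CGV}. Our first result answers it.

\begin{theorem}\label{counter}
There is a simplicial cone in $\R^{27}$ of multiplicity $28^6$ that does not have the (ICP). More generally, if a full-dimensional pointed rational cone with $m$ facets does not have the (ICP), then neither does some simplicial cone in $\R^m$.
\end{theorem}

In particular, a simplicial cone need not be covered by unimodular cones spanned by Hilbert basis elements. Our second result replaces the linear bound of Theorem~\ref{kuh} by a logarithmic one, and shows that the logarithm is necessary.

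\begin{theorem}\label{bounds}
Let $n$ and $\Delta$ be positive integers.
\begin{enumerate}
\item Every simplicial cone $C\subseteq\R^n$ of multiplicity at most $\Delta$ satisfies
\[\ICR(C)\le n+\lfloor\log_2\Delta\rfloor.\]
\item Some simplicial cone $C\subseteq\R^n$ of multiplicity at most $\Delta$ satisfies
\[\ICR(C)\ge n+\left\lfloor\min\left\{\frac n{27},\frac{\log_2\Delta}{29}\right\}\right\rfloor.\]
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{sebo}, this shows that the largest value of $\ICR(C)-n$ is of order $\min\{n,\log\Delta\}$ once $n\ge27$ and $\Delta\ge2^{29}$. Our third result doubles the range in which the (ICP) is known to hold.

\begin{theorem}\label{ten}
Every simplicial cone of multiplicity at most $10$ has the (ICP).
\end{theorem}

Thus the least multiplicity of a simplicial cone without the (ICP) lies between $11$ and $28^6$. We do not determine it, nor the least dimension of such a cone.

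The main tool for Theorem~\ref{counter} is an embedding lemma, proved in Section~\ref{sec:embed}. A cone with $m$ facets is a linear section of the orthant in $\R^m$, and the lattice can be chosen so that a prescribed vector has the same representations in both cones. This does not yet give a counterexample, since $m$ Hilbert basis elements are now allowed. However, the (ICP) forces representations by \emph{linearly independent} elements, and the absence of such a representation survives the embedding. Theorems~\ref{counter} and~\ref{bounds} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{ten} in Section~\ref{sec:ten}.

\subsection{Related work}

The statement on linearly independent representations is a theorem of Bruns and Gubeladze \cite[Theorem 6.1]{BG}. Bruns \cite{Bruns} used it to decide the (ICP) algorithmically. The cone that we embed was found in \cite{BG} and shown to violate the (ICP) in \cite{BGHMW}. Embedding a cone by its facet forms is standard; see \cite{BGbook}. Simplicial cones that have no unimodular \emph{triangulation} by Hilbert basis elements exist already in dimension four \cite{FZ}.

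The upper bound in Theorem~\ref{bounds} is a short application of the exchange argument of Eisenbrand and Shmonin \cite{ES}. Logarithmic bounds for general semigroups, in terms of other determinantal parameters, appear in \cite{AADO}.

Aliev, Henk, Hogan, Kuhlmann and Oertel \cite{AHHKO} proved the (ICP) for simplicial cones $\{x:Ax\ge0\}$ with $A\in\Z^{n\times n}$ and $|\det A|\le4$. Our proof of Theorem~\ref{ten} shares their strategy of moving to a face, and it starts with the reduction of \cite[Lemma 3.1]{Kuh}. Chervet, Grappe and Vall\'ee \cite{CGV} established the (ICP) for simplicial box-totally dual integral cones in the non-negative orthant.

\section{Notation and definitions}\label{sec:notation}

We write $e^j$ for the unit vectors and $\pos X$ for the cone generated by $X$. Inequalities between vectors are componentwise. For an index set $T$, the symbols $x_T$ and $Y_T$ denote the corresponding entries of a vector and rows of a matrix.

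\subsection{Hilbert bases}

All notions above make sense for any lattice in place of $\Z^n$. The Hilbert basis consists of the \emph{irreducible} lattice points of the cone, that is, the non-zero ones that are not a sum of two non-zero lattice points of the cone. A \emph{representation} of a lattice point is an expression as a non-negative integral combination of irreducible elements. It is \emph{free} if the elements that occur are linearly independent. The Hilbert basis of $C\times C'$ is the disjoint union of those of the factors, so
\begin{equation}\label{product}
\ICR(C\times C')=\ICR(C)+\ICR(C').
\end{equation}

\subsection{Coordinates for simplicial cones}\label{ss:coord}

For upper bounds we may assume that the generators $r^j$ are primitive, since passing to primitive generators does not increase the multiplicity. We map $r^j$ to $e^j$. The cone becomes $\R^n_{\ge0}$ and the lattice becomes some $\Lambda\supseteq\Z^n$. Put
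\[
M=\Lambda\cap\R^n_{\ge0},\qquad G=\Lambda/\Z^n,\qquad \Pi=\Lambda\cap[0,1)^n .
\]
Each $e^j$ is irreducible in $M$, and $|G|=|\Pi|$ is the multiplicity. We write $y(\gamma)$ for the representative of $\gamma\in G$ in $\Pi$. A reducible element of $\Pi$ is a sum of two non-zero elements of $\Pi$.

For $T\subseteq\{1,\dots,n\}$ let $F_T=\{x\in M:x_T=0\}$. This is the monoid of a simplicial cone of dimension $n-|T|$ whose multiplicity divides $|G|$. Its irreducible elements are irreducible in $M$.

\section{An embedding lemma}\label{sec:embed}

We recall the theorem of Bruns and Gubeladze, with a proof.

\begin{lemma}[{\cite[Theorem 6.1]{BG}}]\label{free}
If $C\subseteq\R^n$ has the (ICP), then every $z\in C\cap\Z^n$ has a free representation.
\end{lemma}

\begin{proof}
Let $K$ be a positive common multiple of the determinants of all invertible $n\times n$ matrices with columns in $\HB(C)$. Choose $y\in C\cap\Z^n$ outside the finitely many hyperplanes spanned by subsets of $\HB(C)$. For large integers $t$, the vector $z^t=(1+tK)z+Ky$ also avoids these hyperplanes. By the (ICP), $H^{-1}z^t\in\Z^n_{\ge0}$ for one of the matrices $H$ above, and some $H$ works for infinitely many $t$. Dividing by $1+tK$ and letting $t\to\infty$ gives $H^{-1}z\ge0$. Moreover, $H^{-1}z=H^{-1}z^t-KH^{-1}(tz+y)$ is integral.
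\end{proof}

\begin{lemma}\label{embed}
Let $C=\{x\in\R^d:Ax\ge0\}$ be full-dimensional and pointed, with $A\in\Z^{m\times d}$. Suppose that $g\in C\cap\Z^d$ has no free representation. For a positive integer $N$ put $\Lambda_N=A\Z^d+N\Z^m$.
\begin{enumerate}
\item If
\begin{equation}\label{box}
\{u\in\Lambda_N:0\le u\le Ag\}\subseteq A\Z^d,
\end{equation}
then $\R^m_{\ge0}$ does not have the (ICP) with respect to $\Lambda_N$.
\item Condition \eqref{box} holds for some $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume \eqref{box} and suppose that $\R^m_{\ge0}$ has the (ICP) with respect to $\Lambda_N$. By Lemma~\ref{free}, $Ag=\sum_ic_iu^i$ with positive integers $c_i$ and linearly independent irreducible elements $u^i$. Since $0\le u^i\le Ag$, we have $u^i=Ah^i$ with $h^i\in C\cap\Z^d$. The $h^i$ are linearly independent. They are also irreducible: $A$ is injective, so a decomposition of $h^i$ would give one of $u^i$. Hence $g=\sum_ic_ih^i$ is a free representation, a contradiction.

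For the second statement, write $Q=\Z^m/A\Z^d$ as the direct sum of a finite group $Q_0$ and a group $\Z^l$. The integer vectors $u$ with $0\le u\le Ag$ give finitely many classes in $Q$. Let $N$ be a multiple of $|Q_0|$ that exceeds the absolute values of all $\Z^l$-coordinates of these classes. Then none of the non-zero classes among them lies in $NQ$, which is \eqref{box}.
\end{proof}

\section{Proofs of Theorems \ref{counter} and \ref{bounds}}\label{sec:proofs}

We use coordinates $x_0,x_1,\dots,x_5$ on $\R^6$ and read the indices $1,\dots,5$ cyclically. Let $D$ be the cone generated by the ten vectors
\[
e^j\quad\text{and}\quad v^j=e^0+2e^{j+1}+e^{j+2}+e^{j+3}+2e^{j+4},\qquad j=1,\dots,5 .
\]
We need two published facts: these ten vectors form the Hilbert basis of $D$, and $D$ has exactly $27$ facets. See \cite{BG,BGHMW} and \cite[Section 4]{Bruns}, where $D$ is called $C_{10}$. The next lemma is from \cite{BGHMW}; we include a direct check.

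\begin{lemma}\label{g}
Every representation of $g=(9,13,13,13,13,13)$ in $D$ uses at least seven Hilbert basis elements. In particular, $g$ has no free representation.
\end{lemma}

\begin{proof}
The equation $g=\sum_j\alpha_je^j+\sum_j\beta_jv^j$ means that
\[
\textstyle\sum_j\beta_j=9,\qquad\alpha_j=4+\beta_j-\beta_{j-1}-\beta_{j+1}.
\]
It follows that $\sum_j\alpha_j=11$ and $\alpha_j+\alpha_{j+1}=8-\beta_{j-1}-\beta_{j+2}$. Let $\alpha,\beta$ be a non-negative integral solution.

If $\beta_j=\beta_{j+2}=0$, then $\alpha_j,\alpha_{j+2}\ge0$ give $\sum_i\beta_i\le8$. So $\beta$ has at most two zeros, and two zeros are adjacent. The vector $\alpha$ is not supported on two adjacent indices, since $\alpha_j+\alpha_{j+1}\le8$. If it were supported on $\{j,j+2\}$, we would get $\beta_j+\beta_{j+2}=8$ and $\beta_{j+1}=4$, which is too large. So $\alpha$ has at most two zeros.

Four zeros in total therefore require, up to rotation, that $\beta=(a,b,c,0,0)$ and that
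\[\alpha=(4+a-b,\ 2b-5,\ 4+c-b,\ 4-c,\ 4-a)\]
has two zeros. Here $b\ge3$ and $\alpha_2\ne0$. If $a=4$, then $b+c=5$ and $\alpha_1,\alpha_3,\alpha_4\neq0$. The case $c=4$ is symmetric. Otherwise $\alpha_1=\alpha_3=0$, which gives $3b=17$. Hence at most three of the ten coefficients vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
A cone without the (ICP) contains an integer vector with no free representation, so the general statement follows from Lemma~\ref{embed}.

For the explicit example, consider the following $27$ linear forms, where $j=1,\dots,5$. The table lists their values on $e^j,\dots,e^{j+4}$ and on $v^j,\dots,v^{j+4}$.
\[
\begin{array}{l|c|c}
\text{form}&e^j,\dots,e^{j+4}&v^j,\dots,v^{j+4}\\\hline
x_0&0,0,0,0,0&1,1,1,1,1\\
x_j&1,0,0,0,0&0,2,1,1,2\\
p_j=x_j+x_{j+1}-2x_0&1,1,0,0,0&0,0,1,0,1\\
q_j=x_j+x_{j+2}-x_0&1,0,1,0,0&0,3,0,2,2\\
s=x_1+\dots+x_5-6x_0&1,1,1,1,1&0,0,0,0,0\\
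o_j=p_{j+1}+p_{j+2}+p_{j+3}-x_0&0,1,2,2,1&1,0,0,0,0\\
w_j=s+p_{j-1}+p_j-p_{j+2}&3,2,0,0,2&0,0,1,1,0
\end{array}
\]
Each form is non-negative on $D$ and vanishes on five linearly independent generators. So they define $27$ distinct facets, which are all the facets of $D$. Let $B\in\Z^{21\times6}$ have the rows $p_j,q_j,s,o_j,w_j$, and let $A$ consist of $I_6$ followed by $B$. Then $D=\{x:Ax\ge0\}$ and
\[\Lambda_{28}=\{(x,Bx+28t):x\in\Z^6,\ t\in\Z^{21}\}.\]

We verify \eqref{box} for the vector $g$ of Lemma~\ref{g}. Let $X$ be the set of all $u=(x,Bx+28t)\in\Lambda_{28}$ with $0\le u\le Ag$. Suppose that a row $f$ of $B$ satisfies $f(x)\le27$ throughout $X$. Then $f(x)+28t_f\ge0$ gives $t_f\ge0$. The map $u\mapsto Ag-u$ preserves $X$ and changes the sign of $t$. Hence $t_f=0$, and $0\le f(x)\le f(g)$ throughout $X$.

We apply this observation to the rows in turn. On $X$ we have $x_0\ge0$ and $0\le x_j\le13$, so $p_j,q_j\le26$. Thus $0\le p_j\le p_j(g)=8$. Consequently
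\[
s=\tfrac12(p_1+\dots+p_5)-x_0\le20\qquad\text{and}\qquad o_j\le24 .
\]
Thus $s\le s(g)=11$, and finally $w_j\le11+8+8=27$. So $t=0$ on $X$, which is \eqref{box}.

By Lemma~\ref{embed}, $\R^{27}_{\ge0}$ does not have the (ICP) with respect to $\Lambda_{28}$. In the coordinates $(x,t)$ the lattice is $\Z^{27}$, and the cone is generated by the columns of
\[
\begin{pmatrix}28I_6&0\\-B&I_{21}\end{pmatrix}.
\]
This matrix has determinant $28^6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
For the first statement, use the coordinates of Section~\ref{ss:coord} and let $z\in M$. Write $z=\sum_j\lfloor z_j\rfloor e^j+y$ with $y\in\Pi$. Choose a representation $y=\sum_{i=1}^kc_ih^i$ with positive coefficients and $k$ minimal. It suffices to show that $2^k\le|\Pi|$.

All $2^k$ subset sums of $h^1,\dots,h^k$ lie between $0$ and $y$, hence in $\Pi$. Suppose that two of them coincide. After cancelling common terms, we get $\sum_{i\in I}h^i=\sum_{i\in J}h^i$ with $I,J$ disjoint and non-empty. Subtract $\min_{i\in I}c_i$ from the coefficients indexed by $I$ and add it to those indexed by $J$. The result is a representation of $y$ with fewer than $k$ elements, a contradiction.

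For the second statement, let $k=\lfloor\min\{n/27,(\log_2\Delta)/29\}\rfloor$. Take the product of $k$ copies of the cone from Theorem~\ref{counter} and of $\R^{n-27k}_{\ge0}$. It is simplicial of multiplicity $28^{6k}\le2^{29k}\le\Delta$. By \eqref{product}, its integer Carath\'eodory rank is at least $n+k$.
\end{proof}

\section{Proof of Theorem \ref{ten}}\label{sec:ten}

We use the coordinates of Section~\ref{ss:coord} with $|G|\le10$ and argue by induction on $n$. By Theorem~\ref{sebo} we may assume $n\ge4$. Fix $z\in M$. Since the induction hypothesis applies to the faces $F_T$, it suffices to prove the following.
\begin{quote}
$(*)$ There are a set $T\neq\emptyset$ and a non-negative integral combination $x$ of at most $|T|$ irreducible elements such that $z-x\in F_T$.
\end{quote}
We are also done if $z$ lies in a cone of multiplicity one generated by irreducible elements.

\subsection{Reduction to distinct characters}

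Coordinate $j$ defines a character $\chi_j\colon G\to\R/\Z$ by $\chi_j(\gamma)=y(\gamma)_j+\Z$. These characters separate the elements of $G$, so they generate its character group. If $\chi_j=0$, then $z_j\in\Z$ and $(*)$ holds with $x=z_je^j$.

Suppose that $\chi_i=\chi_j$ with $i\neq j$ and $z_i\le z_j$. Then $z_j-z_i\in\Z$, and $z'=z-(z_j-z_i)e^j$ lies in $M'=\{x\in M:x_i=x_j\}$. This is the monoid of a simplicial cone of dimension $n-1$ and multiplicity $|G|$. If $x\in M'$ is a sum of two elements of $M\setminus M'$, then $x_i=x_j\ge1$. So every irreducible element of $M'$ other than $e^i+e^j$ is irreducible in $M$. By induction $z'$ has a representation in $M'$ with at most $n-1$ elements, and this gives a representation of $z$ in $M$ with at most $n$.

From now on, the coordinates are therefore indexed by a set $S$ of distinct non-trivial characters, with $|S|\ge4$. In particular $5\le|G|\le10$, and $G$ is cyclic or one of $(\Z/2)^3$, $\Z/4\times\Z/2$ and $(\Z/3)^2$.

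\subsection{Three lemmas}

For $b^1,\dots,b^k\in M$ and $T\subseteq S$ with $|T|=k$, we denote by $[b^1,\dots,b^k\mid T]$ the cone generated by $b^1,\dots,b^k$ and the $e^j$ with $j\in S\setminus T$. Its multiplicity with respect to $\Lambda$ is $|G|\cdot|\det(b^1_T,\dots,b^k_T)|$. The first lemma is the ratio test of the simplex method.

\begin{lemma}\label{pivot}
Let $z$ lie in a simplicial cone of multiplicity $\mu$ with generators $b^1,\dots,b^n\in M$. Let $y\in M\setminus\{0\}$ and write $\mu y=\sum_ic_ib^i$. Then for some $i$ with $c_i>0$, replacing $b^i$ by $y$ gives a cone that contains $z$ and has multiplicity $c_i$.
\end{lemma}

\begin{proof}
Some $c_i$ is positive, since $\R^n_{\ge0}$ is pointed. Write $z=\sum_i\lambda_ib^i$, and choose $i$ with $c_i>0$ minimizing $\lambda_i/c_i$. The new cone contains $z$, and the determinant is multiplied by $c_i/\mu$.
\end{proof}

We call an application of Lemma~\ref{pivot} a \emph{pivot}, and specify it by the identity $\mu y=\sum_ic_ib^i$. The positive coefficients on the right are the possible new multiplicities. In these identities, terms $e^j$ with $j\notin S$ are to be omitted.

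\begin{lemma}\label{two}
Let $\gamma\in G$ have order two. If the minimum of $z_j$ over the support of $y(\gamma)$ is attained at a character $j$ of order two, then $(*)$ holds.
\end{lemma}

\begin{proof}
The non-zero entries of $y(\gamma)$ equal $1/2$, and the $j$-th coordinate of every lattice point lies in $\frac12\Z$. So a representation of $y(\gamma)$ contains an irreducible $h\le y(\gamma)$ with $h_j=1/2$. Take $x=2z_jh$ and $T=\{j\}$.
\end{proof}

If $G$ is cyclic of order $m$, we identify its character group with $\Z/m$. Any chosen character of order $m$ can be given the label $1$. The non-zero elements of $\Pi$ are then $y^1,\dots,y^{m-1}$, where $y^k_j$ is the fractional part of $jk/m$. If $1\in S$, a decomposition $y^k=y^a+y^b$ forces $a+b=k$.

\begin{lemma}\label{four}
Let $G$ be cyclic of order $m\ge5$, let $1\in S$, and put $Y=(y^1,y^2,y^3,y^4)$. Suppose that some $\alpha\in\R^4_{\ge0}$ satisfies $Y\alpha\le z$, with equality on a set $T_0\ni1$. Then there are $T\supseteq T_0$ and a non-negative integral combination $x$ of at most $\rank Y_T$ irreducible elements such that $z-x\in F_T$. In particular, $(*)$ holds.
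\end{lemma}

\begin{proof}
Choose $\alpha\ge0$ with $Y\alpha\le z$ so that the set $T\supseteq T_0$ of coordinates with equality is maximal. Then every $\beta\ge0$ with $Y_T\beta=z_T$ satisfies $Y\beta\le z$. Otherwise we would obtain a further equality by moving from $\alpha$ towards $\beta$.

Row $j$ of $Y$ equals $\frac jm\tau-\varphi_j$, where $\tau=(1,2,3,4)$ and $\varphi_j=(\lfloor jk/m\rfloor)_{k=1}^4$. The vector $\varphi_j$ is zero or one of
\begin{gather*}
P=(0,0,0,1),\qquad Q=(0,0,1,1),\qquad U=(0,1,1,2),\\
V=(0,1,2,2),\qquad W=(0,1,2,3).
\end{gather*}
Let the rows of $\Phi$ be $\tau$ and a maximal linearly independent subset of $\{\varphi_j:j\in T\}$. Then $\Phi$ and $Y_T$ have the same row space, of dimension $\rho$ say. The vector $\Phi\alpha$ is integral, because $\tau\alpha=mz_1$ and $\varphi_j\alpha=jz_1-z_j$ for $j\in T$. The vectors $\tau,P,Q,W$ form a basis of $\Z^4$, and $V=W-P$, $U=W-Q$. It follows that the rows of $\Phi$ extend to a basis of $\Z^4$, so $\Phi\Z^4=\Z^\rho$.

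We claim that the columns of $\Phi$ generate the monoid $L=\pos\Phi\cap\Z^\rho$. This is clear for $\rho=1$ and $\rho=4$. For $\rho=2$, let $\varphi_j$ be the second row. The Hilbert basis of $L$ lies in the triangle spanned by $0$ and two extreme columns. Every non-zero integer point $(k,f)$ of this triangle satisfies $1\le k\le4$ and $0\le jk/m-f<1$, so it is a column.

For $\rho=3$, the kernel of $\Phi$ is spanned by the following vector $\kappa$, depending on the two rows other than $\tau$.
\[
\begin{array}{ll@{\qquad}ll}
P,Q:&(2,-1,0,0)&U,V:&(0,2,0,-1)\\
P,U:&(1,1,-1,0)&\text{two of }P,V,W:&(-1,2,-1,0)\\
Q,V:&(1,0,1,-1)&\text{two of }Q,U,W:&(1,-1,-1,1)
\end{array}
\]
All negative entries equal $-1$. Given $\beta\ge0$ with $\Phi\beta$ integral, move $\beta$ in direction $\kappa$ until a coordinate $k$ with $\kappa_k=-1$ vanishes. Column $k$ is an integral combination of the other three columns, so these form a basis of $\Z^3$. Hence the new $\beta$ is integral. This proves the claim.

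By Theorem~\ref{sebo} for $\rho\le3$, and trivially for $\rho=4$, we have $\Phi\alpha=\Phi\beta$ with $\beta\in\Z^4_{\ge0}$ supported on at most $\rho$ columns that are irreducible in $L$. The corresponding $y^k$ are irreducible in $M$, since a relation $y^k=y^a+y^b$ gives the same relation between columns of $\Phi$. Take $x=Y\beta$.
\end{proof}

\subsection{Cyclic groups}

\paragraph{Orders $5$ and $7$.}
Give the label $1$ to a coordinate where $z$ is minimal. The vector $y^{(m-1)/2}+y^{(m+1)/2}$ has all entries equal to one, so Lemma~\ref{four} applies to $z_1$ times this vector.

\paragraph{Orders $6$ and $8$.}
For $m\in\{6,8,10\}$, the vector $y^{m/2}$ has entry $1/2$ at the odd labels and $0$ elsewhere. An odd label is a character of order $2$ or $m$. By Lemma~\ref{two}, we may assume that the minimum of $z$ over the odd labels in $S$ is attained at the label $1$. Then $z\in[y^{m/2}\mid1]$. For $m=6$ and $m=8$, Lemma~\ref{four} applies.

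\paragraph{Order $10$.}
As just shown, we may assume that $z\in[y^5\mid1]$, a cone of multiplicity $5$. Comparing coordinates gives the following list of all possible decompositions of $y^1,\dots,y^5$:
\[
\begin{array}{ll@{\qquad}ll}
y^2=2y^1&\text{iff }S\subseteq\{1,2,3,4\},&y^3=y^1+y^2&\text{iff }S\subseteq\{1,2,3,5,6\},\\
y^4=2y^2&\text{iff }S\subseteq\{1,2,5,6,7\},&y^4=y^1+y^3&\text{iff }S\subseteq\{1,2,4,7\},\\
y^5=y^1+y^4&\text{iff }S\subseteq\{1,3,5\},&y^5=y^2+y^3&\text{iff }S\subseteq\{1,5,7\}.
\end{array}
\]
In particular, $y^1$ and $y^5$ are irreducible.

We first note that $(*)$ holds if $z\in[y^k,y^5\mid1,2]$ with $k\le4$. The coefficient of $y^5$ is then the integer $c=2z_1-z_2$. Apply Lemma~\ref{four} to $z-cy^5$ with $T_0=\{1,2\}$. Row $2$ of $Y$ is twice row $1$, so $\rank Y_T\le|T|-1$. This leaves room for $y^5$.

If $S=\{1,2,4,7\}$, pivot with $5y^3=3y^5+3e^2+e^4-e^7$. The outcomes $[y^3\mid1]$ and $[y^3,y^5\mid1,2]$ are covered by Lemma~\ref{four} and the preceding paragraph. The outcome $[y^3,y^5\mid1,4]$ has multiplicity one and irreducible generators.

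Now let $S\ne\{1,2,4,7\}$. Then $y^4$ is irreducible whenever $S$ meets $\{3,4,8,9\}$. Pivot with
\[5y^4=4y^5+4e^2-e^3+3e^4-2e^5+2e^6+2e^7+e^8+e^9.\]
The outcomes $[y^4\mid1]$ and $[y^4,y^5\mid1,2]$ are covered as before. The others are the cones $[y^4,y^5\mid1,j]$ below.
\begin{itemize}
\item If $j\in\{8,9\}$, the multiplicity is one.
\item If $j\in\{6,7\}$, the multiplicity is two and $y^2$ is irreducible. The pivot
\[2y^2=y^4+e^3+e^4+e^8+e^9\]
leads to multiplicity one. The vector $y^4$ remains a generator only if $S$ meets $\{3,4,8,9\}$.
\item If $j=4$, the multiplicity is three and $y^3,y^4$ are irreducible. The pivot
\[3y^3=y^4+y^5+e^2+2e^3+e^5+2e^6-e^7+e^8+e^9\]
leads to multiplicity one or to $[y^3,y^4,y^5\mid1,4,l]$ with $l\in\{3,6\}$, of multiplicity two. In the latter case, the pivot
\[2y^1=y^3+y^4-y^5-e^2+e^5+e^7+e^8+e^9\]
leads to multiplicity one.
\end{itemize}
In each case the final generators are irreducible.

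\paragraph{Order $9$.}
The set $S$ contains a character of order nine. Give the label $1$ to one at which $z$ is minimal among such characters. Then $z\in[y^6\mid1]$, of multiplicity $6$. Pivot with $6y^3=3y^6+3e^2+3e^5+3e^8$. The outcome $[y^3\mid1]$ is covered by Lemma~\ref{four}. Otherwise $z\in[y^3,y^6\mid1,j]$ with $j\in\{2,5,8\}$, of multiplicity three. Multiplying all labels by $2$ turns the case $j=5$ into the case $j=2$. We will not use the minimality of $z_1$ again.

If $j=8$, all $y^k$ are irreducible, since $y^k_1+y^k_8=1$. The pivot
\[3y^4=2y^3+y^6+e^2+e^3+e^4-e^5+2e^6-e^7\]
leads to multiplicity one, or to $[y^4,y^6\mid1,8]$ or $[y^3,y^4,y^6\mid1,6,8]$, both of multiplicity two. In both cases we finish with $2y^5=y^4+y^6-e^2+e^3-e^4+e^5+e^7$.

Let $j=2$. The decomposition $y^3=y^1+y^2$ requires $S\subseteq\{1,2,5\}$, and $y^6=y^1+y^5$ requires $S\subseteq\{1,2,4\}$. The decompositions $y^6=y^2+y^4$ and $y^6=2y^3$ fail in coordinate $2$. So $y^1,y^3,y^6$ are irreducible. The pivot
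\[3y^1=y^3+e^3+e^4+e^5+2e^6+2e^7+2e^8\]
leads to multiplicity one or to $[y^1,y^3,y^6\mid1,2,l]$ with $l\in\{6,7,8\}$, of multiplicity two. In the latter case $y^2\neq2y^1$, as coordinate $l$ shows, so $y^2$ is irreducible. We finish with $2y^2=y^1+y^3+e^3+e^4-e^5$.

\subsection{Non-cyclic groups}

\paragraph{The group $(\Z/2)^3$.}
Lemma~\ref{two} applies to any $\gamma\ne0$.

\paragraph{The group $\Z/4\times\Z/2$.}
The characters of order four form two pairs $\pm u$ and $\pm v$. Those of order two are $2u$, $u+v$ and $u-v$. If $S$ misses one of the two pairs, Lemma~\ref{two} applies to the non-zero element in the kernel of the other pair. So we may choose the names such that $u,v\in S$, the entry $z_u$ is minimal among the coordinates of order four, and $z_v\le z_{-v}$ if $-v\in S$. Let $y^{ab}\in\Pi$ have entries $a/4$ at $u$ and $b/4$ at $v$. We need the following vectors, listed in units of $1/4$.
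\[
\begin{array}{c|ccccccc}
&u&-u&v&-v&2u&u+v&u-v\\\hline
y^{11}&1&3&1&3&2&2&0\\
y^{13}&1&3&3&1&2&0&2\\
y^{20}&2&2&0&0&0&2&2\\
y^{02}&0&0&2&2&0&2&2\\
y^{22}&2&2&2&2&0&0&0
\end{array}
\]
The entries at $u$ and $v$ show that $y^{11},y^{20},y^{02}$ are irreducible.

If $S$ contains neither $u+v$ nor $u-v$, then $z\in[y^{20},y^{02}\mid u,v]$, of multiplicity two. We finish with $2y^{11}=y^{20}+y^{02}+e^{-u}+e^{-v}+e^{2u}$.

Otherwise $y^{22}\ne y^{20}+y^{02}$. Also $y^{22}\neq2y^{11}$, as this would require $S\subseteq\{u,v,u-v\}$. So $y^{22}$ is irreducible. We have $z\in[y^{22}\mid u]$, of multiplicity four, and pivot with
\[4y^{11}=2y^{22}+2e^{-u}+2e^{-v}+2e^{2u}+2e^{u+v}.\]
For the outcome $[y^{11}\mid u]$, take $x=4z_uy^{11}$ in $(*)$. The other outcomes are $[y^{11},y^{22}\mid u,\chi]$, of multiplicity two.
\begin{itemize}
\item If $\chi=-u$ or $\chi=2u$, the coefficient of $y^{22}$ in $z$ is $c=3z_u-z_{-u}$ or $c=2z_u-z_{2u}$, respectively. That of $y^{11}$ is $4z_u-2c$. Both are integers, so $(*)$ holds with $T=\{u,\chi\}$.
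\item If $\chi=-v$ or $\chi=u+v$, the only possible decomposition $y^{13}=y^{11}+y^{02}$ fails in coordinate $\chi$. So $y^{13}$ is irreducible, and we finish with $2y^{13}=y^{22}+e^{-u}+e^v+e^{2u}+e^{u-v}$.
\end{itemize}

\paragraph{The group $(\Z/3)^2$.}
Choose $\psi\in S$, with $-\psi\in S$ if possible. Let $y,y'$ be the two non-zero elements of $\Pi$ that vanish at $\psi$. They have the same support. Let $u$ minimize $z_u$ over this support, and choose the names such that $y_u=2/3$. Only $0$, $y$ and $y'$ can be summands of $y$ or $y'$. Hence $y'$ is irreducible, and so is $y$ if it has an entry $1/3$.

We have $z\in[y\mid u]$, of multiplicity six. Pivot with
\[6y'=3y+3\sum_{v:\,y_v=1/3}e^v .\]
For the outcome $[y'\mid u]$, take $x=3z_uy'$ in $(*)$. Otherwise $z\in[y,y'\mid u,v]$ with $y_v=1/3$, of multiplicity three. If $v=-u$, the coefficients $2z_u-z_v$ and $2z_v-z_u$ of $y$ and $y'$ are integers, and $(*)$ holds.

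So let $u,v$ be a basis of the character group, and let $y^{ab}\in\Pi$ have entries $a/3$ at $u$ and $b/3$ at $v$. Then $y=y^{21}$, $y'=y^{12}$ and $\psi=\pm(u+v)$. The vector $y^{10}$ is irreducible. The only possible decomposition $y^{11}=y^{10}+y^{01}$ fails at each of $-u-v$, $u-v$ and $v-u$. One of these three lies in $S$: either $\pm\psi\in S$, or $S$ contains no opposite characters and therefore meets all four pairs. Thus $y^{11}$ is irreducible. The pivot
\[3y^{11}=y^{21}+y^{12}+2e^{u+v}+e^{-u}+e^{-v}+e^{-u-v}-e^{u-v}-e^{v-u}\]
leads to multiplicity one or to $[y^{21},y^{12},y^{11}\mid u,v,u+v]$, of multiplicity two. In the latter case we finish with
\[2y^{10}=y^{11}+y^{21}-y^{12}+e^{-u}-e^{-v}+e^{-u-v}+e^{u-v}+e^{v-u}.\]
This completes the proof of Theorem~\ref{ten}.\qed

\end{document}
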